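# Removing the photon-loss threshold of quantum-dot architectures with five emitters per data qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum-dot spins joined by repeat-until-success fusions offer a route to fault tolerance with very shallow optics, but the leading blueprint of this kind fails above 8% photon loss. Known remedies need a memory spin at each emitter, or a number of emitters per code qubit that grows with the loss. Here we present an architecture that needs neither. It stores a surface code of fault distance $d$ in fewer than $5d^2$ single-spin emitters, against $6d^2$ in the blueprint, with fewer optical components and the same maximum optical depth. Ancilla spins are entangled into chains of length $k$ before they meet the data, which confines loss-induced data errors to diagonals of the code. We determine the loss threshold exactly. It is 9.9%, 13.1%, 16.8% and 20.9% for $k=1,2,4,8$, and it tends to 100% as $k$ grows, with no change of hardware. Below it we prove a non-zero threshold against spin and measurement errors. The same array is fault tolerant at any non-zero efficiency even with no active element in the photon path. The cost is a slower clock, by a factor quasi-polynomial in the inverse efficiency.

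## Introduction

A fault-tolerant processor can be built from emitters that hold one spin each and interact only through linear optics. Repeat-until-success (RUS) fusions [1] supply the entangling operation. The photon-loss threshold of such architectures has risen from 2.75% for the surface code [2] to 6.3% for the honeycomb code [3] and 8% for the synchronous foliated Floquet colour code (sFFCC) [4]. The last value relies on re-initialising emitters, and is 7.3% without it [5].

Chan *et al.* [6] developed the sFFCC into a blueprint for quantum dots. It uses $6d^2$ emitters at distance $d$, and each photon passes as few as four active phase shifters. To our knowledge, 8% remains the highest threshold for a locally connected array with a comparable number of single-spin emitters. It amounts to 0.36 dB, whereas the fibre coupling quoted in Ref. [6] alone costs 3 dB.

The difficulty is that a lost photon measures the spin that emitted it. There are two established ways around this. One is to shelter the data in a second, memory spin, as discussed in Ref. [6]. The other is to grow entangled states with many spare qubits, so that each link can be attempted many times [7,8]. Li *et al.* [9] and Fujii and Tokunaga [10] made this approach fault tolerant at very low success probabilities. However, the number of qubits behind each lattice site diverges as the success probability falls. Postselecting blocks of a fusion network likewise raises thresholds at the cost of extra copies and routing [11].

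A separate line of work exploits noise bias. Under pure dephasing, the XZZX surface code splits into repetition codes along its diagonals [12]. Teleportation-based circuits can preserve this structure [13–15], and Sahay *et al.* [16] used it to confine fusion failures to planes of the decoding graph.

Here we combine this structure with resource states that are one-dimensional and are stored in spins. They resemble the branched chains of Ref. [17] and the encoded linear clusters of Ref. [6], but they run along code diagonals instead of along time. They can therefore be rebuilt in place until they are intact. Within a chain, loss never erases a check result, and the planes of Ref. [16] break into weakly connected lines. This gives an exactly solvable loss threshold that approaches 100% at a fixed number of emitters and links. All results below are analytic.

## Results

### A. Fusions as heralded parity measurements

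Each emitter holds a spin that can be reset, rotated, read out, and made to emit a time-bin photon that copies its $Z$ value. Each photon is detected with probability $\eta$, independently of other photons and of its time bin.

In a RUS fusion, two emitters each send a photon through a Hadamard gate to a shared beamsplitter. They repeat until the fusion succeeds or a photon goes missing. In the latter case we read out both spins. Together with spin rotations, this gives the following operation for any single-spin Pauli operators $P_1$ and $P_2$.

> **Parity measurement.** With probability $p$, the product $P_1P_2$ is measured. With probability $q=1-p$, the operators $P_1$ and $P_2$ are measured separately. A flag reports which case occurred, and its distribution does not depend on the state.

For RUS fusions,

$$p=\frac{\eta^2}{2-\eta^2}.\tag{1}$$

Without the Hadamard gates, a single Barrett–Kok attempt [7] gives $p=\eta^2/2$. Both values are derived in Methods.

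The product $P_1P_2$ is known in both cases. If we discard the individual results, a failure is the same as a success followed by the error $P_1$ with probability $1/2$. We call such a flagged random error an *erasure*.

### B. Hardware

We use the rotated XZZX code [12] on sites $x=(a,b)$ with $1\le a,b\le d$ and $d\ge3$ odd. Plaquettes are labelled $(a,b)$ with $0\le a,b\le d$. A site or plaquette is even or odd according to $a+b$. Define

$$S_{(a,b)}=X_{(a,b)}\,X_{(a+1,b+1)}\,Z_{(a+1,b)}\,Z_{(a,b+1)},\tag{2}$$

omitting factors outside the grid. The checks are the even plaquettes with $1\le a\le d-1$ and the odd plaquettes with $1\le b\le d-1$. A $Z$ error flips only checks on its own *diagonal*, meaning its line in the direction $(1,1)$.

Let $n_x=(1,0)$ for even $x$ and $n_x=(0,1)$ for odd $x$. Whenever $x\pm n_x$ lies in the grid, define the *half-check*

$$g_x^{\pm}=X_x\,Z_{x\pm n_x},\tag{3}$$

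and call $x\pm n_x$ its *target*. An interior check equals $g_x^+g_{x+(1,1)}^-$, and a boundary check is a single half-check. Each site is the target of at most two half-checks.

Each site has the emitters listed in Table I. Its data qubit alternates between the two storage spins. We write $D_x$ for the one currently holding the data and $O_x$ for the other.

**Table I. Emitters at site $x$.** Each link is one fusion gate. A wing is omitted if its half-check does not exist.

| Emitter | Number | Linked to | Links |
|---|---|---|---|
| Storage spin | 2 | the hub at $x$; the wings that target $x$ | $\le3$ |
| Hub $Q_x$ | 1 | the storage spins and wings at $x$ | $\le4$ |
| Wing $W_x^\pm$ | $\le2$ | the hub at $x$; the other wing of its check; both storage spins of its target | $\le4$ |

All links are local. No emitter has more than four, so two layers of variable beamsplitters suffice for routing, as in the three-way switch of Ref. [6].

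### C. Classical control and feedback

The controller has two settings: a chain length $k$, which is a power of two, and a deadline $N$. Time is counted in *steps*. One step is a parallel layer of parity measurements or readouts, including any resets that follow. All Pauli corrections are tracked in software. An error-correction cycle has five stages.

1. **Units.** At each site, reset $Q_x$, $O_x$ and the wings to $|0\rangle$. Measure $X_QX_O$, $X_QX_{W^+}$ and $X_QX_{W^-}$ in turn, and start again after any failure. This prepares the *unit*
$$\frac{|{+}{+}{+}{+}\rangle+|{-}{-}{-}{-}\rangle}{\sqrt2},\tag{4}$$
or its analogue on fewer spins at the boundary.

2. **Segments.** A *merge* is a $ZZ$ measurement on the two wings of an interior check. Merge units along each diagonal into pairs, the pairs into fours, and so on. When a merge fails, rebuild both blocks that it tried to join. Stop when the blocks, now called *segments*, consist of the sites with a common value of $\lceil a/k\rceil$. Stages 1 and 2 together last $N$ steps.

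3. **Seams.** The interior checks with $a\equiv0\pmod k$ lie between segments and are called *seams*. Attempt each of their merges once.

4. **Even half-cycle.** *Teleport* each even site by measuring $Z_DZ_Q$, then $X_D$ and $X_Q$. *Couple* each of its wings $W$ to the data spin $D_y$ of its target by measuring $X_WZ_{D_y}$, then $Z_W$. The data of each even site now sit on its other storage spin.

5. **Odd half-cycle.** Do the same for the odd sites.

Stages 1–3 never touch the data. In stages 3–5 a failure is recorded and the sequence continues unchanged. The single-spin readouts in stages 4 and 5 can be deferred to a common last step, so a cycle takes $N+8$ steps.

If a segment misses the deadline, its sites are not teleported and its checks are skipped, including its seams. Any wing across such a seam is measured in $Z$ and is not coupled.

We show in Methods that a cycle measures every check once, and that failures in stages 3–5 have only two effects:

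- A failed teleportation or coupling causes a $Z$ erasure on one data qubit.
- A failed seam erases the result of that check.

### D. Error model and thresholds

Besides loss, we allow *faults*. A fault is a Pauli error on one spin or a wrong measurement result, and a *location* is one spin during one step. We assume that, conditional on all success and failure flags, any $j$ given locations are all faulty with probability at most $\varepsilon^j$. Ref. [6] reduces branching, dephasing, spin flips and photon distinguishability to loss and such Pauli errors. We do not treat time-correlated loss from blinking.

The memory experiment starts from an ideal code state, runs $T$ cycles, and ends with one ideal round of checks. It is decoded by minimum-weight matching, with weight zero on erasures and weight one elsewhere.

The threshold can be read off from the geometry. Between two measurements of its own checks, a data qubit takes part in one teleportation and two couplings. It is therefore erased with probability $1-p^3$. An erased path gets from one seam to the next only if all $k$ qubits between them are erased, which has probability

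$$h=(1-p^3)^k.\tag{5}$$

The path can move in time only at a failed seam, which has probability $q$. Each diagonal is thus a square percolation lattice with bond probabilities $h$ and $q$. This lattice is critical at $h+q=1$, that is, at $h=p$.

**Theorem 1.** Fix $0<p<1$ and $k$.

**(a)** If $(1-p^3)^k<p$, there are constants $N$, $K$, $\lambda>0$ and $\varepsilon_0>0$, depending only on $p$ and $k$, such that for all $d$, $T$ and $\varepsilon\le\varepsilon_0$,

$$P_{\rm fail}\le K\,d\,(T+1)\,e^{-\lambda d}.\tag{6}$$

**(b)** Suppose $(1-p^3)^k>p$ and the controller always waits for every segment. Then, even at $\varepsilon=0$, the failure probability after $d$ cycles stays bounded away from zero as $d\to\infty$, for any decoder.

**(c)** In the absence of erasures and missed deadlines, at least $d$ faults are needed for an undetected logical error.

The equation $(1-p^3)^k=p$ has a single root $p_k$ in $(0,1)$, because its left side decreases with $p$. By Eq. (1), the loss threshold is

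$$1-\eta_k=1-\sqrt{\frac{2p_k}{1+p_k}}.\tag{7}$$

Table II lists its values. As in Ref. [6], they refer to the limit in which other errors vanish.

**Table II. Exact loss thresholds, rounded down.** The hardware does not depend on $k$. The last column bounds the mean time to prepare a segment at $p=p_k$, and it is smaller at lower loss.

| $k$ | $p_k$ | Loss threshold | Without Hadamard gates | $\mu_k$ (steps) |
|---|---|---|---|---|
| 1 | 0.6823 | **9.9%** | none | 6.8 |
| 2 | 0.6054 | **13.1%** | none | 24 |
| 4 | 0.5283 | **16.8%** | none | 107 |
| 8 | 0.4545 | **20.9%** | 4.6% | 670 |
| 16 | 0.3864 | **25.3%** | 12.0% | $6.3\times10^3$ |
| $\to\infty$ | $\to0$ | $\to100\%$ | $\to100\%$ | |

Once any loss can be tolerated, the active optics become optional. Remove the Hadamard gates and replace each switch by a static splitter with at most four outputs. A photon then reaches the intended fusion gate with probability at least $1/4$, which gives $p=\eta^2/32$. We call this the *passive* array.

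**Theorem 2.** For every $0<\eta<1$, both the switched and the passive array satisfy Eq. (6). One can take $k$ to be the least power of two with $k\ge p^{-3}\ln(8e/p)$, and $\lambda=1/k$. Both $N$ and $1/\varepsilon_0$ are then at most $\exp[O(\ln^2(2/\eta))]$.

### E. Resource analysis

There is one wing for each of the $2d(d-1)$ edges of the grid. The array therefore has $n_E=5d^2-2d$ emitters. Counting hub–storage, hub–wing, wing–wing and wing–storage links gives

$$n_L=2d^2+2d(d-1)+(d-1)^2+4d(d-1)=9d^2-8d+1.$$

We count components as in Ref. [6]. Each Hadamard gate has two phase shifters and two beamsplitters. A switch with $r$ outputs has $r-1$ variable beamsplitters, each made of one phase shifter and two beamsplitters. A passive fusion gate has one beamsplitter and two detectors. The totals are $n_E+2n_L$ phase shifters, $5n_L$ beamsplitters and $2n_L$ detectors.

**Table III. Hardware for one logical qubit at distance $d$.** The sFFCC column uses the more economical variant of Ref. [6], with excitation-based feedback.

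| | sFFCC [6] | Switched array | Passive array |
|---|---|---|---|
| Emitters | $6d^2$ | $5d^2-2d$ | $5d^2-2d$ |
| Detectors | $18d^2$ | $18d^2-16d+2$ | $18d^2-16d+2$ |
| Active phase shifters | $24d^2$ | $23d^2-18d+2$ | $0$ |
| Beamsplitters | $45d^2-4d+1$ | $45d^2-40d+5$ | $22d^2-22d+3$ |
| Phase shifters per photon | $4$ | $\le4$ | $0$ |
| Beamsplitters per photon | $\le7$ | $\le7$ | $\le3$ |

Unlike the honeycomb layout, our link graph is not planar. Each link needs a bounded number of crossings, whose loss must be included in $\eta$.

The main cost is time. The mean number of steps needed to prepare a segment is at most $\mu_k$, where

$$\mu_1=\frac1p+\frac1{p^2}+\frac1{p^3},\qquad \mu_{2k}=\frac{\tfrac32\mu_k+1}{p}.\tag{8}$$

A segment misses a deadline $N\ge\mu_k$ with probability at most $e^{1-N/\mu_k}$. The deadline in Theorem 1 is a multiple of $\mu_k$ that is independent of $d$, although it grows as the threshold is approached. For comparison, the sFFCC uses six layers of RUS fusions per unit of distance in time.

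### F. Experimental capabilities and thresholds

The scheme uses only spin rotations, readout, time-bin emission and fusion, all of which appear in Ref. [6]. However, it trades optical efficiency for spin coherence. At the 58 ns per emission assumed there, the bound $\mu_4$ corresponds to a preparation time of order 10 μs. This is a sizeable fraction of the 113 μs coherence time reported for quantum dots [18]. Chains with $k\ge4$ therefore call for longer-lived spins, and $k=1,2$ are the natural first targets.

We prove that the thresholds for other errors are positive, but we have not determined their numerical values. We do not claim that they match those simulated in Ref. [6], and they will fall as $k$ grows.

## Discussion

The 8% limit is not intrinsic to a local array of about six single-spin emitters per data qubit. With fewer components and the same optical depth, the threshold exceeds 8% already for $k=1$ and doubles for $k=4$. It can be moved arbitrarily close to 100% by changing only the control sequence.

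The ingredients are known: the XZZX code, cat-state syndrome extraction [19], teleportation, and growth by doubling with restarts [8,9]. The new element is their arrangement, in which only one-dimensional objects have to be postselected. Two chains join through a single fusion, which keeps the preparation time quasi-polynomial. No spare qubits are needed, because the redundancy against failed fusions is already present along the diagonals of the code.

Two limits should be kept in mind. First, the exponent $\lambda$ shrinks at high loss, so the distance needed for a given logical error rate still grows as $\eta\to0$. Second, like the thresholds of Ref. [6], our results concern a quantum memory. Logical gates, and numerical error budgets for small $k$, remain to be studied.

## Methods

### Parity measurements

Emission maps $|z\rangle$ to $|z\rangle|z\rangle_{\rm ph}$. After the Hadamard gates, a lossless fusion projects the photons onto one of

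$$\frac{|00\rangle-|11\rangle}{\sqrt2},\qquad\frac{|01\rangle-|10\rangle}{\sqrt2},\qquad|{+}{+}\rangle,\qquad|{-}{-}\rangle.$$

With $\Pi_\pm=(1\pm Z_1Z_2)/2$, the corresponding Kraus operators on the spins are $Z_1\Pi_+/\sqrt2$, $Z_1\Pi_-/\sqrt2$, $I/2$ and $Z_1Z_2/2$.

Up to known Paulis, an attempt therefore measures $Z_1Z_2$ with probability $\eta^2/2$ and does nothing with probability $\eta^2/2$. Otherwise a photon is missing. The Kraus operators are then still diagonal in the $Z$ basis, so the subsequent readouts measure $Z_1$ and $Z_2$ of the input state. Summing the geometric series gives Eq. (1).

Without Hadamard gates, one early and one late click apply $\Pi_-$ up to a known Pauli, with probability $\eta^2$ on odd-parity states [7]. We flip spin 1 before and after the attempt, or not at all, according to a fair coin. Either parity is then accepted with probability $\eta^2/2$. After any other click pattern we read out both spins.

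In the passive array, a fusion gate receives light only from its own two emitters, and each emitter takes part in one operation at a time. Stray photons thus act only as loss. Readouts of linked spins are staggered in time.

Steps have bounded duration. Declaring failure after $n$ RUS attempts multiplies $p$ by $1-(\eta^2/2)^n$, which preserves the strict inequality in Theorem 1(a) for large $n$. A readout that emits $m$ photons gives no click with probability exponentially small in $m$. We count this as a fault.

### Action of a cycle

Consider one half-cycle without failures. Teleportation and merges act on different spins, so we may analyse the teleportation first. It is a Bell measurement of $D$ and $Q$. Applied to the unit (4), it maps

$$|\pm\rangle_D\mapsto|\pm\rangle_O|\pm\rangle_{W^+}|\pm\rangle_{W^-}$$

up to a known Pauli. The same map results from moving the data to $O$, preparing the wings in $|+\rangle$, and applying a controlled-$X$ from each wing to $O$.

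A merge is diagonal on the controls of these gates, so it can be moved in front of them. There it prepares the Bell pair $(|00\rangle+|11\rangle)/\sqrt2$ on two wings, up to a known $X$.

In a coupling, let $s=\pm1$ be the result of $X_WZ_y$ and let $t\in\{0,1\}$ be the result of the wing readout. The Kraus operator is

$$\langle t|_W\frac{1+sX_WZ_y}{2}=(sZ_y)^t\,\frac{\langle0|_W+sZ_y\langle1|_W}{2}.$$

Up to a known Pauli, this is a controlled-$Z$ from $W$ to $y$, followed by a measurement of $X_W$ with result $s$.

Each wing thus controls its half-check, and all half-checks of one parity commute. Two merged wings apply $1+ss'gg'$ to the data, and a boundary wing applies $1+sg$. The half-cycle therefore measures every check of its parity.

Now insert the erasures of Section A.

- A failed teleportation gives $Z_D$, just before that site's checks are measured.
- A failed coupling gives $Z_y$ on the target. This commutes with the checks being measured.
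- A failed seam gives $Z_W$. This flips $s$, and hence the check result, and does nothing else.

These are the effects stated in Section C.

### Single faults and proof of Theorem 1(c)

Restarts reset the spins involved, so only the last, successful preparation of each block matters. A wrong result is equivalent to a Pauli error on one spin before and after the measurement. A fault during unit preparation is equivalent to a Pauli error on the finished unit. It therefore suffices to follow Pauli errors on the spins of one site $x$.

- An error on a storage spin or on the hub becomes a data error on $x$, possibly with flipped results of adjacent checks.
- $Z$ on a wing flips the result of its check.
- $X$ on a wing after its merge flips the wing readout and leaves $Z$ on its target.
- $X$ on a wing before its merge also flips the merge result. Modulo the check, this adds the wing's own half-check.

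Hence each fault flips a bounded number of nearby results. Modulo checks, it leaves a data error in the group generated by

$$X_x,\qquad Z_x,\qquad Z_{x\pm n_x}.\tag{9}$$

Call a Pauli *even-type* if it is $X$ on an even site or $Z$ on an odd site, and *odd-type* in the opposite cases. Each row of odd-type Paulis represents one logical operator. Each column of even-type Paulis represents the conjugate one.

For even $x$, the even-type generators in (9) lie in one row, and the only odd-type generator acts on $x$. For odd $x$, the odd-type generators lie in one column, and the only even-type generator acts on $x$. This is the usual safe orientation of hook errors [20].

A fault therefore anticommutes with at most one row operator and at most one column operator. An undetected logical error anticommutes with all $d$ rows or with all $d$ columns, so it needs at least $d$ faults. ∎

### Preparation time

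Let $\xi,\xi',\xi_i$ be independent exponential variables of mean one. Call a random time $\theta$ *$\mu$-dominated* if $\mathbb E f(\theta)\le\mathbb E f(\mu\xi)$ for every increasing convex $f$. By Jensen's inequality, a single step is 1-dominated. Three rules follow by replacing independent dominated variables with exponentials, one at a time.

1. A sum of $\nu_i$-dominated times is $\nu$-dominated, where $\nu=\sum_i\nu_i$. Indeed, $f(\sum_i\nu_i\xi_i)\le\sum_i(\nu_i/\nu)f(\nu\xi_i)$.
2. The maximum of two $\mu$-dominated times is $\frac32\mu$-dominated. This follows from rule 1, because $\max(\xi,\xi')$ is distributed as $\xi+\xi'/2$.
3. Repeating a $\mu$-dominated trial until an independent success of probability $p$ takes a $(\mu/p)$-dominated time. Indeed, a geometric sum of exponentials is exponential.

Applying rules 1 and 3 three times gives $\mu_1$ for a unit. Rules 1–3 then give the recursion in Eq. (8). Blocks cut short by the boundary obey the same bounds.

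For $N\ge\mu_k$, take $f(\theta)=\max(\theta-N+\mu_k,0)$. Markov's inequality bounds the probability of missing the deadline by

$$\delta=e^{1-N/\mu_k}.\tag{10}$$

Finally, $\mu_{2k}+2\le\frac{3}{2p}(\mu_k+2)$, so

$$\mu_k\le(\mu_1+2)\left(\frac{3}{2p}\right)^{\log_2k}.\tag{11}$$

### Erased clusters

We describe the decoding graph of the even checks. The odd graph is treated in the same way, with $a$ and $b$ exchanged.

A vertex is the product of two consecutive results of one check. A *time edge* represents a wrong check result. A *space edge* represents an odd-type error on one site between two consecutive measurements of the even checks. Space edges in the first and last columns end on *exits*, which are the even plaquettes with $a=0$ or $a=d$. Every vertex has degree at most six, and every edge changes $a$ by at most one.

Let $\Omega$ be the set of erased edges. When a missed deadline causes an operation in stages 3–5 to be skipped, the decoder draws its flag at random with failure probability $q$. Each flag belongs to one edge, so edges lie in $\Omega$ independently. The set $\Omega$ is also independent of the missed deadlines.

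The erasable edges form disjoint sheets, one for each diagonal. In a sheet, space edges are erased with probability at most $1-p^3$. Time edges are erased with probability $q$ at seams and never elsewhere.

Extend each sheet to an infinite periodic one with these probabilities, which can only increase connectivity. Let $\tau(u,v)$ be the probability that $u$ and $v$ are joined by erased edges, and define

$$\chi=\sup_u\sum_v\tau(u,v)\,e^{\lambda|a_u-a_v|}.$$

We use the following result. For bond percolation on $\mathbb Z^2$ with horizontal probability $h$ and vertical probability $q$, the critical line is $h+q=1$ [21, Sec. 11.9]. For $h+q<1$, the probability that the origin is connected to distance $r$ decays exponentially in $r$ [22].

**Lemma.** If $h<p$, then $\chi<\infty$ for some $\lambda\in(0,1/k]$. If $k\ge p^{-3}\ln(8e/p)$, then $\chi=O(k/p)$ for $\lambda=1/k$.

*Proof.* The seam vertices of a sheet form a square lattice with bond probabilities $h$ and $q$. Let $\chi'$ be the sum defining $\chi$, restricted to seam vertices.

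A path from $u$ that avoids seam vertices ends on one of fewer than $k$ vertices. Any other path has at most two choices for its first seam vertex. Given its last seam vertex, it has fewer than $2k$ possible endpoints. For $\lambda\le1/k$, this gives

$$\chi\le ek+4e^2k\chi'.$$

If $h<p$, then $h+q<1$, and exponential decay makes $\chi'$ finite for small $\lambda$.

For the second claim, note that a self-avoiding path in the square lattice consists of vertical runs, possibly empty, separated by single horizontal steps. A vertical run has total weight

$$R=\sum_{j\in\mathbb Z}q^{|j|}=\frac{1+q}{p}\le\frac2p.$$

For $\lambda=1/k$, a horizontal step has total weight at most $2eh$. Since $h\le e^{-kp^3}\le p/(8e)$, we obtain

$$\chi'\le R\sum_{n\ge0}(2ehR)^n\le\frac4p.\qquad∎$$

### Proof of Theorem 1(a)

Let $F$ be the set of edges affected by faults or missed deadlines. The decoder assigns an arbitrary result to a skipped check. The data are always in a code state up to a Pauli error, so skipping a check is equivalent to a possible error on its time edge.

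We first show that, for every edge set $A$,

$$\Pr(A\subseteq F\mid\Omega)\le\alpha^{|A|},\qquad\alpha=\big[ec_0c_1(N+8)\varepsilon\big]^{1/c_0}+4\delta^{1/(k+1)},\tag{12}$$

provided $\alpha\le1$. Here $c_0$ and $c_1$ are absolute constants.

By the single-fault analysis, a fault affects at most $c_0$ edges, and an edge is affected by at most $c_1(N+8)$ locations. To cover $A$, at least $j=\lceil|A|/c_0\rceil$ of at most $c_1(N+8)|A|$ locations must be faulty. The bound $\binom nj\le(en/j)^j$ gives the first term of $\alpha$.

A missed deadline affects at most $k+1$ edges, and an edge is affected by at most two segments. Covering $A$ in this way has probability at most $4^{|A|}\delta^{|A|/(k+1)}$. Summing over the ways to divide $A$ between the two mechanisms proves Eq. (12).

Next we adapt the path-counting argument of Ref. [23] to near-critical erasures. Let $E$ be the set of edges in error, so that $E\setminus\Omega\subseteq F$. Let $C$ be the correction.

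If decoding fails in this graph, the symmetric difference of $E$ and $C$ contains a simple path $\gamma$ from an exit at $a=0$ to an exit at $a=d$. Adding $\gamma$ to $C$ preserves the syndrome. By minimality of $C$, at least half of the unerased edges of $\gamma$ lie in $E$, and hence in $F$.

Suppose $\gamma$ has $m$ unerased edges. They cut it into $m+1$ edge-disjoint erased subpaths, possibly of length zero, with endpoints $(u_i,v_i)$ for $0\le i\le m$. Fix these endpoints and the $m$ edges. Then:

- By the van den Berg–Kesten inequality [21, Sec. 2.3], the disjoint erased connections exist with probability at most $\prod_i\tau(u_i,v_i)$.
- By Eq. (12), given $\Omega$, at least half of the $m$ edges lie in $F$ with probability at most $2^m\alpha^{m/2}$.
- Since $\gamma$ crosses the lattice, $m+\sum_i|a_{u_i}-a_{v_i}|\ge d$.

By the last point, we may multiply each term of the union bound by

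$$\exp\Big[\lambda\Big(m+\sum_i|a_{u_i}-a_{v_i}|-d\Big)\Big]\ge1.$$

There are at most $d(T+1)$ starting exits and at most six choices for each unerased edge. Summing over the endpoints in order, and over both decoding graphs, gives

$$P_{\rm fail}\le2d(T+1)\,\chi\,e^{-\lambda d}\sum_{m\ge0}\big(12e^\lambda\chi\sqrt\alpha\big)^m.\tag{13}$$

Set $\alpha_0=(24e^\lambda\chi)^{-2}$, which is positive by the Lemma, and choose

$$N=\Big\lceil\mu_k\Big(1+(k+1)\ln\frac8{\alpha_0}\Big)\Big\rceil,\qquad\varepsilon_0=\frac{(\alpha_0/2)^{c_0}}{ec_0c_1(N+8)}.\tag{14}$$

For $\varepsilon\le\varepsilon_0$, each term of $\alpha$ is at most $\alpha_0/2$. The series in Eq. (13) is then at most 2, and Eq. (6) holds with $K=4\chi$. ∎

### Proof of Theorem 1(b)

Consider the sheet of the main diagonal in cycles $2,\dots,d$. Between its first and last seams, it is a square lattice with bond probabilities exactly $h$ and $q$.

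Since $h+q>1$, the dual probabilities $1-q$ and $1-h$ sum to less than one. A dual crossing in the time direction is therefore exponentially unlikely. So an erased path joins the two outer seams with probability tending to one.

At most $2k$ further edges connect this path to the exits. Each is erased independently with probability at least $q$. An erased path from exit to exit thus exists with probability at least $q^{2k}(1-o(1))$.

Errors on erased edges are uniformly random. Adding this path to the error leaves its probability and its syndrome unchanged, but multiplies the data by a logical operator. The individual spin results do not help, because each erasure operator stabilises the state just after its failed measurement, up to a sign. Given such a path, any decoder fails with probability at least $1/2$. ∎

### Proof of Theorem 2

For both arrays we have $p\ge\eta^2/32$. With the stated $k$, the Lemma gives $\chi=O(k/p)$ at $\lambda=1/k$. Both $k$ and $1/\alpha_0$ are therefore polynomial in $1/\eta$. Equation (11) gives $\mu_k\le\exp[O(\ln^2(2/\eta))]$. Equation (14) then gives the same form of bound for $N$ and $1/\varepsilon_0$. ∎

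## References

1. Y. L. Lim, A. Beige and L. C. Kwek, Phys. Rev. Lett. **95**, 030505 (2005).
2. G. de Gliniasty *et al.*, Quantum **8**, 1423 (2024).
3. T. Dessertaine *et al.*, arXiv:2410.07065.
4. M. L. Chan *et al.*, PRX Quantum **6**, 020304 (2025).
5. M. C. Löbl, L. A. M. Pettersson, J. Dragašević, S. X. Chen and O. A. D. Sandberg, arXiv:2606.28490.
6. M. L. Chan, A. A. Capatos, P. Lodahl, A. S. Sørensen and S. Paesani, *Practical blueprint for low-depth photonic quantum computing with quantum dots*, arXiv:2507.16152.
7. S. D. Barrett and P. Kok, Phys. Rev. A **71**, 060310(R) (2005).
8. L.-M. Duan and R. Raussendorf, Phys. Rev. Lett. **95**, 080503 (2005).
9. Y. Li, S. D. Barrett, T. M. Stace and S. C. Benjamin, Phys. Rev. Lett. **105**, 250502 (2010).
10. K. Fujii and Y. Tokunaga, Phys. Rev. Lett. **105**, 250503 (2010).
11. P. Birchall *et al.*, arXiv:2603.04875.
12. J. P. Bonilla Ataides, D. K. Tuckett, S. D. Bartlett, S. T. Flammia and B. J. Brown, Nat. Commun. **12**, 2172 (2021).
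13. J. Claes, J. E. Bourassa and S. Puri, npj Quantum Inf. **9**, 9 (2023).
14. K. Sahay, J. Jin, J. Claes, J. D. Thompson and S. Puri, Phys. Rev. X **13**, 041013 (2023).
15. C. Vuillot, D. Ruiz, J. Guillaud and M. Mirrahimi, arXiv:2605.24262.
16. K. Sahay, J. Claes and S. Puri, Phys. Rev. Lett. **131**, 120604 (2023).
17. S. Paesani and B. J. Brown, Phys. Rev. Lett. **131**, 120603 (2023).
18. L. Zaporski *et al.*, Nat. Nanotechnol. **18**, 257 (2023).
19. P. W. Shor, in *Proc. 37th Symposium on Foundations of Computer Science*, 56 (1996).
20. Y. Tomita and K. M. Svore, Phys. Rev. A **90**, 062320 (2014).
21. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
22. H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).
23. E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. **43**, 4452 (2002).
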